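\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
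\numberwithin{equation}{section}

\begin{document}
\title{The Obstructions to Genus Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the genus integration of an arbitrary Lie algebroid to be a Lie groupoid. Contreras and Fernandes solved this problem for transitive algebroids with trivial holonomy, where there is a single obstruction. We make no assumption of transitivity, regularity, integrability or trivial holonomy, and we find three obstructions, none of which can be omitted. The proof rests on an exact sequence that computes every isotropy group of the genus integration. As an application, we show that a smooth genus integration of a Poisson manifold is always a symplectic groupoid, which answers a question of the same authors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

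\section{Introduction}

Every Lie algebroid $A\to M$ has a Weinstein groupoid $\cG(A)$, the quotient of the space $P(A)$ of $A$-paths by $A$-homotopy. Crainic and Fernandes \cite{CrF} proved that it is smooth exactly when the monodromy groups of $A$ are uniformly discrete. Their theorem applies to all Lie algebroids.

Contreras and Fernandes \cite{CoF} replaced the square on which a homotopy is defined by an oriented surface of any genus. The resulting relation is called {\bf $A$-homology}, and the quotient $\cG_g(A)$ is the {\bf genus integration}. They identified $\cG_g(A)$ with the set-theoretical abelianization of $\cG(A)$ and asked what obstructs its smoothness. Their answer \cite[Thm.~1.2]{CoF} concerns a transitive algebroid $A\to L$ for which the flat bundle $\gg_L^\ab$ of abelianized isotropy Lie algebras has trivial holonomy. In that case three properties are equivalent: smoothness of $\cG_g(A)$, discreteness of the extended monodromy (introduced for Poisson manifolds in \cite{CFM}), and existence of an {\bf abelian integration} of $A^\ab$, that is, one with abelian isotropy groups.

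For transitive algebroids with non-trivial holonomy, they obtain a criterion for a cover of $A$. For $A$ itself they describe the obstruction when $A$ is abelian and integrable \cite[\S5.2]{CoF}. In the non-transitive setting, Xiao \cite{Xiao} characterized the algebroids that have an abelianization (in a sheaf-like sense), gave sufficient conditions for a Lie groupoid to have one, and constructed abelianizations of diffeological groupoids.\footnote{According to its abstract, Xiao's thesis \cite{XiaoT} also studies the smoothness of $\cG_g(A)$. We have not had access to its text.}

Here we give a criterion that applies to all Lie algebroids. Let $L$ be the leaf through $x\in M$ and let
\[ V_x:=\gg_x^\ab\big/\operatorname{span}\{\gamma\cdot v-v:\ \gamma\in\pi_1(L,x),\ v\in\gg_x^\ab\} \]
be the space of coinvariants of the holonomy. We write $\kk_x$ for the kernel of $\gg_x\to V_x$. A splitting of the anchor over $L$ determines a $V_x$-valued 1-form $\theta$ on $A_L=A|_L$ and a closed form $\Omega\in\Omega^2(L;V_x)$, its curvature (see Section \ref{sec:monodromy}). We call
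\[ \Lambda_x:=\Big\{\int_S\Omega:\ [S]\in H_2(L,\Z)\Big\}\subset V_x \]
the {\bf genus monodromy group}, and we write $\widetilde\Lambda_x\subset\gg_x$ for its preimage. An $A$-loop $a$ with base loop $\gamma_a$ in $L$ is called {\bf exact} if there is an integral 2-chain $S$ in $L$ with
\[ \partial S=\gamma_a,\qquad \int_S\Omega=\int_a\theta. \]
Our first result computes $\cG_g(A)$ along each leaf.

\begin{theorem}\label{thm:sequence}
For every Lie algebroid $A\to M$ and every $x\in M$ there is a short exact sequence
\[ 0\longrightarrow V_x/\Lambda_x\longrightarrow \cG_g(A)_x\longrightarrow H_1(L,\Z)\longrightarrow 0. \]
An $A$-loop is $A$-homologous to zero if and only if it is exact.
\end{theorem}

To compare different leaves, we call an $A$-loop $a$ at $x$ {\bf stably exact} if there is a smooth family of exact $A$-loops $a_y$, based at the points $y$ of a neighborhood of $x$ in $M$, such that $a_x$ is $A$-homotopic to $a$. The bounding chains need not depend continuously on $y$. Consider the following conditions.
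\begin{enumerate}
\item[(O1)] \emph{Regularity.} The union $\kk=\bigcup_x\kk_x$ is a smooth vector subbundle of $A$.
\item[(O2)] \emph{Uniform discreteness.} The zero section of $A$ has a neighborhood $W$ such that $W\cap\widetilde\Lambda_x\subset\kk_x$ for all $x$.
\item[(O3)] \emph{Stability.} On each leaf $L$ there are $A$-loops $a_i$, based at a common point and with base loops generating $\pi_1(L)$, whose commutators $(a_i,a_j)$ are stably exact.
\end{enumerate}
Under (O1) the bundle $\kk$ is an ideal, and (O3) does not depend on the choice of the $a_i$. Our main result is the following.

\begin{theorem}\label{thm:main}
For any Lie algebroid $A\to M$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\cG_g(A)$ is smooth;
\item {\rm(O1)}, {\rm(O2)} and {\rm(O3)} hold;
\item {\rm(O1)} holds, $A/\kk$ has an abelian integration, and $P(A)\to\cG_g(A)$ is an open map for the quotient topology.
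\end{enumerate}
In this case the smooth structure is unique, $P(A)\to\cG_g(A)$ is a submersion, and the Lie algebroid of $\cG_g(A)$ is $A/\kk$.
\end{theorem}

Condition (O3) is automatic at a leaf with cyclic fundamental group. It is also automatic at a leaf without transverse holonomy (Definition \ref{def:holonomy}), such as a regular leaf whose holonomy as a leaf of the foliation is trivial.

\begin{corollary}\label{cor:main}
Suppose that each leaf of $A$ has cyclic fundamental group or has no transverse holonomy. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\cG_g(A)$ is smooth;
\item {\rm(O1)} and {\rm(O2)} hold;
\item {\rm(O1)} holds and $A/\kk$ has an abelian integration.
\end{enumerate}
Moreover, $A$ has an abelian integration if and only if $\kk=0$ and {\rm(O2)} holds.

In particular, if $A$ is transitive, with arbitrary holonomy and possibly non-integrable, then $\cG_g(A)$ is smooth if and only if $\Lambda_x\subset V_x$ is discrete.
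\end{corollary}

When $\gg_L^\ab$ has trivial holonomy, $\kk_x=[\gg_x,\gg_x]$ and $\Lambda_x$ is the extended monodromy group, so the corollary contains \cite[Thm.~1.2]{CoF}. With non-trivial holonomy, discreteness of the extended monodromy turns out to be neither necessary nor sufficient.

By analogy with \cite{CrF}, one might expect the equivalences of the corollary to hold for every algebroid. They do not. Condition (O3) can fail for a foliation with compact leaves and an abelian integration. There is also an algebroid satisfying (O1) and (O2) whose genus integration is locally Euclidean but not smooth. When $A$ has an s-proper integration, on the other hand, the three conditions reduce to a single group-theoretic one (Theorem \ref{thm:proper}).

Finally, we answer Question Q3 of \cite[\S6]{CoF}.

\begin{theorem}\label{thm:poisson}
Let $(M,\pi)$ be a Poisson manifold such that $\cG_g(T^*M)$ is smooth. Then $\kk=0$, the algebroid $T^*M$ is integrable, and $\cG_g(T^*M)$ is a symplectic groupoid integrating $(M,\pi)$.
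\end{theorem}

Section \ref{sec:paths} collects the facts about $A$-paths that we use. Theorem \ref{thm:sequence} is proved in Section \ref{sec:monodromy}, and condition (O3) is studied in Section \ref{sec:stability}. Section \ref{sec:smooth} contains the proof of Theorem \ref{thm:main}, the examples and the applications. Section \ref{sec:open} states a problem that remains open.

\section{Paths and families of paths}\label{sec:paths}

The manifold $M$ is Hausdorff and second countable. The space of arrows of a Lie groupoid need not be Hausdorff, but its source fibers are. Transitive algebroids have connected base. Chains are smooth singular chains with integer coefficients.

As in \cite{CoF}, we represent classes by smooth $A$-paths and we reparameterize paths before concatenating them. The classes of $a$ in $\cG(A)$ and in $\cG_g(A)$ are denoted by $[a]$ and $[a]_g$. A {\bf smooth family} of $A$-paths is a smooth map $U\times I\to A$, $(u,t)\mapsto a_u(t)$, where $U$ is a manifold and each $a_u$ is an $A$-path.

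\begin{definition}
We say that $\cG_g(A)$ is {\bf smooth} if it has the structure of a Lie groupoid over $M$ for which $u\mapsto[a_u]_g$ is smooth for every smooth family.
\end{definition}

This is formally weaker than asking that $P(A)\to\cG_g(A)$ be a submersion. Theorem \ref{thm:main} shows that the two notions agree.

Let $\cG(\gg_x)$ be the 1-connected Lie group of the isotropy Lie algebra $\gg_x=\Ker\rho_x$, and let $j:\cG(\gg_x)\to\cG(A)_x$ be induced by the inclusion of paths. For $v\in\gg_x$ we write $\exp(v)\in\cG(A)_x$ for the class of the constant path $v$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The sequence $\cG(\gg_x)\to\cG(A)_x\to\pi_1(L,x)\to1$ is exact. More precisely, every null-homotopy of the base of an $A$-loop $a$ lifts to an $A$-homotopy from $a$ to a path in $\gg_x$ (\cite[Prop.~3.5]{CrF} and its proof).

\item[(F2)] Let $a$ be an $A$-path in $L$, and let $v(t)\in\gg_L$ be parallel along $a$ for the adjoint representation $\nabla_\alpha\xi=[\alpha,\xi]$ of $A_L$. Then
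\[ [a]\exp(v(0))[a]^{-1}=\exp(v(1)). \]
Indeed, $a(t)\,\d t+v(t)\,\d\varepsilon$ is a morphism $T(I\times I)\to A$, so its boundary is null-homotopic.

\item[(F3)] Every $A$-path $b$ starting at $x$ is the member $b_x$ of a smooth family $b_y$, defined for $y$ near $x$, where $b_y$ goes from $y$ to $\varphi(y)$ and $\varphi$ is a local diffeomorphism. To see this, extend $b$ to a compactly supported time-dependent section and follow the flow of its anchor.

\item[(F4)] $A$ is integrable if and only if some neighborhood of the zero section contains no non-zero $v\in Z(\gg_y)$, $y\in M$, with $\exp(v)=1$ \cite[Thm.~4.1]{CrF}. In that case $\cG(A)$ is the source 1-connected integration and $P(A)\to\cG(A)$ is a submersion. For any integration $\cH$, the canonical morphism $\cG(A)\to\cH$ is a local diffeomorphism.

\item[(F5)] $\cG_g(A)=\cG(A)/C$, where $C$ is the bundle of commutator subgroups $C_x=(\cG(A)_x,\cG(A)_x)$ \cite[Thm.~1.1]{CoF}.
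\end{enumerate}

Fix a frame of $A$ near $x$. For $v\in A_y$ close to $0_x$, let $\hat v$ be the section through $v$ with constant coefficients, let $\gamma$ be the integral curve of $\rho(\hat v)$ starting at $y$, and set
\[ e_v(t):=\hat v(\gamma(t)). \]
This is a smooth family of $A$-paths, and $e_v$ is the constant path $v$ when $v\in\gg_y$. If $\cH$ integrates $A$, the image $\Exp(v)$ of $[e_v]$ in $\cH$ defines a diffeomorphism from a neighborhood of $0_x$ onto a neighborhood of $1_x$. Consequently, when $A$ is integrable, $\cG(A)$ is covered by charts that lift to smooth families, namely $v\mapsto e_v\cdot b_y$ with $v\in A_{\varphi(y)}$.

The next lemma is the period bounding argument used in \cite{CrF}.

\begin{lemma}\label{lem:small}
Let $A$ be integrable and let $W$ be a neighborhood of its zero section. There is an open neighborhood $O\subset\cG(A)$ of the units such that $O\cap\cG(A)_y\subset\exp(W\cap\gg_y)$ for all $y$.
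\end{lemma}

\begin{proof}
It suffices to show that if $v$ is close to $0_x$ and the base $\gamma$ of $e_v$ is closed, then $\rho(v)=0$. Work in a small convex chart, where $\rho(\hat v)$ has Lipschitz constant $\kappa<1$, and put $m=\max|\dot\gamma|$. Since $\int_0^1\dot\gamma=0$,
\[ |\dot\gamma(t)|\le\int_0^1|\dot\gamma(t)-\dot\gamma(u)|\,\d u\le\kappa\max_u|\gamma(t)-\gamma(u)|\le\kappa m. \]
Hence $m=0$.
\end{proof}

\section{Genus monodromy}\label{sec:monodromy}

Fix a leaf $L$ and a point $x\in L$. The adjoint representation induces the canonical flat connection on $\gg_L^\ab$. Its parallel transport identifies all the spaces $V_y$, $y\in L$, with $V:=V_x$, independently of the path. We obtain a smooth, fiberwise linear map $p:\gg_L\to V$ with kernel $\kk|_L$. It is invariant under the adjoint parallel transport, that is,
\begin{equation}\label{eq:p}
p([\alpha,\xi])=\rho(\alpha)\big(p(\xi)\big),\qquad \alpha\in\Gamma(A_L),\ \xi\in\Gamma(\gg_L).
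\end{equation}
Given a splitting $\sigma:TL\to A_L$ of the anchor, we set
\[ \theta(\alpha):=p\big(\alpha-\sigma\rho(\alpha)\big),\qquad \Omega(X,Y):=p\big(\sigma[X,Y]-[\sigma X,\sigma Y]\big), \]
and $\int_a\theta:=\int_0^1\theta(a(t))\,\d t$. We have
\[ \d_A\theta=\rho^*\Omega. \]
On pairs $(\sigma X,\sigma Y)$ this is the definition of $\Omega$, and on pairs $(\alpha,\xi)$ it is \eqref{eq:p}. In particular, $\Omega$ is closed. A change of splitting adds $\rho^*\lambda$ to $\theta$ and $\d\lambda$ to $\Omega$, for some $\lambda\in\Omega^1(L;V)$. Hence neither the countable group $\Lambda_x$ nor the notion of exact loop depends on $\sigma$.

For a morphism $h:T\Sigma\to A_L$ covering $f$ we have $\d h^*\theta=f^*\Omega$. By Stokes' formula, the base of an $A$-homology between loops $a$ and $a'$ therefore gives a chain $S$ with
\begin{equation}\label{eq:stokes}
\partial S=\gamma_a-\gamma_{a'},\qquad \int_S\Omega=\int_a\theta-\int_{a'}\theta.
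\end{equation}
Here we use that subdividing or reparameterizing a path changes it by the boundary of a chain on which $\Omega$ vanishes.

\begin{proof}[Proof of Theorem \ref{thm:sequence}]
Write $H=\cG_g(A)_x$ additively. Since $H$ is abelian, conjugation identifies every $\cG_g(A)_y$, $y\in L$, canonically with $H$.

\emph{Step 1: the map $\iota:V\to H$.} The abelianization of the 1-connected group $\cG(\gg_y)$ is the vector group $\gg_y^\ab$, and a path is sent to its integral. So $\cG(\gg_y)\to H$ factors through $\gg_y^\ab$. By (F2), these maps are compatible with parallel transport. They therefore come from a single homomorphism $\iota:V\to H$, which satisfies
\[ [u]_g=\iota\Big(\int_u\theta\Big)\quad\text{for every path $u$ in $\gg_y$, $y\in L$}. \]
Abelianizing (F1) and using (F5), we obtain an exact sequence
\begin{equation}\label{eq:right}
V\xrightarrow{\ \iota\ }H\longrightarrow H_1(L,\Z)\longrightarrow0.
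\end{equation}

\emph{Step 2: $\Ker\iota\subset\Lambda_x$.} Let $v\in\gg_x$ satisfy $\iota(p(v))=0$. The constant path $v$ is then homologous to $0_x$. By \eqref{eq:stokes}, $p(v)$ is the integral of $\Omega$ over a cycle.

\emph{Step 3: $\Lambda_x\subset\Ker\iota$.} Let $a$ be an $A$-loop in $L$ and let $D$ be a null-homotopy of its base, oriented so that $\partial D=\gamma_a$. Lifting $D$ by (F1) and applying \eqref{eq:stokes} gives
\begin{equation}\label{eq:disc}
[a]_g=\iota\Big(\int_a\theta-\int_D\Omega\Big).
\end{equation}
We now follow the classical proof of the Hurewicz theorem. For each $y\in L$ choose a path $\ell_y$ in $L$ from $x$ to $y$. For a 1-simplex $c$, let $\Psi(c)\in H$ be the class of the horizontal lift $\sigma(\dot\gamma)$ of the loop $\gamma=\ell_{c(1)}^{-1}\cdot c\cdot\ell_{c(0)}$. Extend $\Psi$ linearly to 1-chains.

If $S$ is a 2-simplex, the paths $\ell_y$ cancel in $\Psi(\partial S)$, which is therefore the class of the horizontal lift of the boundary loop of $S$. The form $\theta$ vanishes on this lift, and $S$ provides a null-homotopy of its base. So \eqref{eq:disc} yields
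\[ \Psi(\partial S)=-\iota\Big(\int_S\Omega\Big). \]
By linearity this holds for all 2-chains. For a cycle the left side is zero, which proves the inclusion. The short exact sequence follows.

\emph{Step 4: exact loops.} A loop homologous to zero is exact by \eqref{eq:stokes}. Conversely, let $a$ be an exact loop at $x$, with chain $S$. By \eqref{eq:right}, $a$ is homologous to a constant path $v\in\gg_x$. By \eqref{eq:stokes}, there is a chain $S'$ with $\partial S'=\gamma_a$ and $\int_{S'}\Omega=\int_a\theta-p(v)$. Then $p(v)=\int_{S-S'}\Omega\in\Lambda_x$, so $[a]_g=0$.
\end{proof}

The sequence just obtained is an analogue of the five-term homology sequence of a group extension \cite{Stallings}, and exactness of a loop is modelled on the relation that defines differential characters \cite{CS}. A related path construction, for a single closed 2-form, appears in \cite{IZ}.

By Theorem \ref{thm:sequence} and (F5), for $v\in\gg_x$ we have
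\begin{equation}\label{eq:exp}
\exp(v)\in C_x\iff v\in\widetilde\Lambda_x.
\end{equation}

\begin{lemma}\label{lem:central}
The subgroup $J_x\subset\cG(A)_x$ generated by $\exp(\kk_x)$ is normal and contained in $C_x$. The image of $j$ is central in $\cG(A)_x/J_x$.
\end{lemma}

\begin{proof}
The first statement follows from (F2) and \eqref{eq:exp}. The kernel of the homomorphism $\cG(\gg_x)\to V_x$ integrating $p$ is connected, because $V_x$ is simply connected. Hence $j$ maps this kernel onto $J_x$. For $g\in\cG(A)_x$ and $v\in\gg_x$, (F2) gives
\[ g\exp(v)g^{-1}\exp(-v)=\exp(v')\exp(-v) \]
with $p(v')=p(v)$. This element therefore lies in $J_x$.
\end{proof}

\begin{lemma}\label{lem:abelian}
If $A$ has an abelian integration, then $\kk=0$ and {\rm(O2)} holds.
\end{lemma}

\begin{proof}
Let $\cH$ be such an integration. The morphism $\cG(A)\to\cH$ kills $C$. By \eqref{eq:exp}, $\Exp(v)=1_y$ in $\cH$ for every $v\in\widetilde\Lambda_y$ near $0_x$. Since $\Exp$ is injective near $0_x$, any such $v$ is zero. This gives (O2), and also $\kk=0$, because $\kk_y\subset\widetilde\Lambda_y$.
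\end{proof}

\begin{lemma}\label{lem:reduction}
Assume {\rm(O1)}. Then $B=A/\kk$ is a Lie algebroid with $\kk(B)=0$, and $\cG_g(A)\to\cG_g(B)$ is an isomorphism of groupoids. Condition {\rm(O2)} holds for $A$ if and only if it holds for $B$, and {\rm(O3)} for $A$ implies {\rm(O3)} for $B$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:p} on each leaf shows that $\kk$ is an ideal. The algebroid $B$ has the same leaves as $A$, and its isotropy bundle over $L$ is the trivial flat bundle $L\times V$ with zero bracket. So $\kk(B)=0$. For the induced splitting, $B$ has the same form $\Omega$, and its form $\theta$ pulls back to that of $A$. Thus the groups $\Lambda_x$ agree, and an $A$-loop is exact if and only if its image in $B$ is. This gives the injectivity of $\cG_g(A)\to\cG_g(B)$ and the statement about (O3). Surjectivity holds because $B$-paths lift to $A$-paths. The statement about (O2) holds because $A\to B$ is continuous and open.
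\end{proof}

\section{Stability of commutators}\label{sec:stability}

Let $\cS_x\subset\cG(A)_x$ be the set of classes of stably exact loops. By Theorem \ref{thm:sequence} and (F5), $\cS_x\subset C_x$. Condition (O3) involves only finitely many commutators on a leaf with finitely generated fundamental group, but it controls all of $C_x$.

\begin{proposition}\label{prop:stable}
Assume {\rm(O1)}. Then {\rm(O3)} holds at a leaf $L$ if and only if $\cS_x=C_x$ for all $x\in L$. In particular, it does not depend on the base point or on the loops $a_i$.
\end{proposition}

\begin{proof}
One implication is clear. For the other, note that products and inverses of smooth families of exact loops are again such families, so $\cS_x$ is a subgroup. Let $b$ be an $A$-path from $x$ to $x'$ and let $b_y$ be as in (F3). If $a_y$ is a smooth family of exact loops, then so is $b_y\cdot a_y\cdot b_y^{-1}$, which is based at $\varphi(y)$. Hence $[b]\cS_x[b]^{-1}=\cS_{x'}$. So $\cS_x$ is normal, and it suffices to consider the base point $x$ of the loops $a_i$.

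By (O1), each $v\in\kk_x$ extends to a smooth section of $\kk$, whose values form a family of exact constant paths. Thus $J_x\subset\cS_x$. By (F1), the group $\cG(A)_x/\cS_x$ is generated by the image of $j$ and the classes $[a_i]$. The former is central by Lemma \ref{lem:central}, and the latter commute by (O3). So this group is abelian and $C_x\subset\cS_x$.
\end{proof}

\begin{definition}\label{def:holonomy}
A leaf $L$ has {\bf no transverse holonomy} if, for some $x\in L$, each class in $\pi_1(L,x)$ is represented by the base of $a_x$ for a smooth family of $A$-loops $a_y$, based at the points $y$ of a neighborhood of $x$ in $M$.
\end{definition}

Where $A$ is regular, a leafwise loop $c$ at $x$ has trivial holonomy exactly when it extends to a smooth family of leafwise loops $c_y$ based at the nearby points $y$. We call these its {\bf displacements}. They lift to $A$ by a splitting of the anchor, so for regular leaves the definition has its usual meaning. In particular, the single leaf of a transitive algebroid has no transverse holonomy.

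\begin{proposition}\label{prop:automatic}
Condition {\rm(O3)} holds at every leaf that has cyclic fundamental group or has no transverse holonomy.
\end{proposition}

\begin{proof}
In the first case take a single loop $a_1$. Then $(a_1,a_1)$ is null-homotopic. In the second case choose loops $a_i$ that extend to families $a_{i,y}$. The commutators $(a_{i,y},a_{j,y})$ are exact by (F5) and Theorem \ref{thm:sequence}.
\end{proof}

For regular algebroids, (O3) can be read off from the foliation $\cF$ and the curvature. In that case, under (O1), the spaces $V_y$ form the vector bundle $\Ker\rho/\kk$, which has a smooth flat connection along $\cF$. We use a global splitting $\sigma:T\cF\to A$ to define $\theta$ and $\Omega$ on all leaves at once.

\begin{proposition}\label{prop:regular}
Let $A$ be regular and satisfy {\rm(O1)}, and let $\gamma_i$ be loops generating $\pi_1(L,x)$. Then {\rm(O3)} holds at $L$ if and only if, for each commutator $c=(\gamma_i,\gamma_j)$:
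\begin{enumerate}[(i)]
\item $c$ has trivial holonomy;
\item for $y$ near $x$, the displacement $c_y$ bounds a chain $S_y$ in its leaf;
\item the $S_y$ can be chosen so that $y\mapsto\int_{S_y}\Omega\in V_y$ is smooth and vanishes at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:stable} we may test (O3) on the loops $\sigma(\dot\gamma_i)$. Assume (i)--(iii), and lift the section in (iii) to a smooth section $\xi$ of $\Ker\rho$ with $\xi(x)=0$. The concatenations of $\sigma(\dot c_y)$ with the constant paths $\xi(y)$ are exact, so $\sigma(\dot c)$ is stably exact.

Conversely, let $a_y$ be a smooth family of exact loops, with chains $S'_y$, such that $a_x$ is $A$-homotopic to $\sigma(\dot c)$. The base of $a_x$ has trivial holonomy, which gives (i). The base of the $A$-homotopy is defined on a square, so it can be displaced to a smooth family of leafwise homotopies $D_y$ with $\partial D_y=c_y-\gamma_{a_y}$. Put $S_y=S'_y+D_y$. Then
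\[ \int_{S_y}\Omega=\int_{a_y}\theta+\int_{D_y}\Omega \]
is smooth in $y$, and it vanishes at $x$ by \eqref{eq:stokes}.
\end{proof}

\section{Smoothness of the genus integration}\label{sec:smooth}

\subsection{The general case}
We begin with the necessity of the three conditions.

\begin{proposition}\label{prop:necessary}
Assume that $\cH=\cG_g(A)$ is smooth. Then {\rm(O1)}, {\rm(O2)} and {\rm(O3)} hold. Moreover, near each $x$, the fiber derivative of $E(v):=[e_v]_g$ along the zero section induces an isomorphism of vector bundles $A/\kk\to\Lie(\cH)$.
\end{proposition}

\begin{proof}
The map $E$ is smooth near $0_x$. It sends $A_y$ into $\s^{-1}(y)$ and $0_y$ to $1_y$. Its fiber derivative is thus a bundle map $\phi:A\to\Lie(\cH)$, defined near $x$, which commutes with the anchors. In particular, $\Ker\phi_y\subset\gg_y$.

The homomorphism $\iota\circ p:(\gg_y,+)\to\cH_y$ agrees with $E$ near $0$. So it is a morphism of Lie groups, with differential $\phi|_{\gg_y}$. By Theorem \ref{thm:sequence} its kernel is $\widetilde\Lambda_y$. This closed subgroup is a countable union of cosets of $\kk_y$, so its identity component is $\kk_y$. Hence
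\[ \Ker\phi_y=\kk_y. \]
By the same theorem, the image of $\iota\circ p$ has countable index in $\cH_y$, so it does not have measure zero. By Sard's theorem, $\phi$ maps $\gg_y$ onto the isotropy Lie algebra of $\cH$ at $y$.

The target map of $\cH$ sends $\s^{-1}(y)$ into the leaf of $A$ through $y$, which is an initial submanifold. So the image of the anchor of $\Lie(\cH)$ at $y$ is contained in $\rho(A_y)$. Together with the previous paragraph, this shows that $\phi$ is surjective. Its kernel $\kk$ is therefore a subbundle. This proves (O1) and the last statement.

It follows that $E$ is a submersion near $0_x$. There, the preimage of the units is a submanifold that contains $\kk$ and has the same dimension, so the two coincide on a neighborhood $W_x$ of $0_x$. Since $E$ sends the elements of $\widetilde\Lambda_y$ to units, $W_x\cap\widetilde\Lambda_y\subset\kk_y$ for all $y$. The union of the $W_x$ gives (O2).

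Finally, let $b$ be an exact loop at $x$ and extend it to a family $b_y$ as in (F3). Choose a local right inverse $\tau$ of $E$ with $\tau(1_x)=0_x$. Since $[b_x]_g=1_x$, the formula $\xi(y)=\tau([b_y]_g)$ defines a smooth section of $A$ near $x$, with $\xi(x)=0$. The paths $e_{\xi(y)}$ and $b_y$ are homologous. So $e_{\xi(y)}^{-1}\cdot b_y$ is a smooth family of exact loops, and its member at $x$ is homotopic to $b$. This proves (O3).
\end{proof}

For the converse we use a standard quotient construction. We include the proof because the subgroupoid need not be closed.

\begin{lemma}\label{lem:quotient}
Let $\cG\tto M$ be a Lie groupoid and let $C\subset\cG$ be a normal bundle of subgroups. Assume that:
\begin{enumerate}[(i)]
\item $O\cap C=M$ for some open set $O\subset\cG$;
\item each element of $C$ lies on a smooth local section of $\s$ with values in $C$.
\end{enumerate}
Then $\cG/C$ is a Lie groupoid for which $q:\cG\to\cG/C$ is a local diffeomorphism.
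\end{lemma}

\begin{proof}
Each $g\in\cG$ has an open neighborhood $O_g$ such that $h^{-1}h'\in O$ whenever $h,h'\in O_g$ have the same target. By (i), $q$ is injective on $O_g$. If $q(g)=q(g')$, choose a section $c$ through $g^{-1}g'$ as in (ii). Then
\begin{equation}\label{eq:transition}
h\longmapsto h\cdot c(\s(h))
\end{equation}
is a local diffeomorphism that takes $g$ to $g'$ and preserves $q$. So $q$ is open, and the inverses of the maps $q|_{O_g}$ form an atlas whose transition maps are locally of the form \eqref{eq:transition}. The structure maps are smooth because they are locally those of $\cG$. The source fibers $\s^{-1}(x)/C_x$ are Hausdorff because $C_x$ is discrete, hence closed, in $\cG_x$.
\end{proof}

\begin{lemma}\label{lem:discrete}
If $\kk=0$ and {\rm(O2)} holds, then $A$ is integrable and the commutator bundle $C\subset\cG(A)$ satisfies condition (i) of Lemma \ref{lem:quotient}.
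\end{lemma}

\begin{proof}
Let $W$ be as in (O2). By \eqref{eq:exp}, if $v\in W\cap\gg_y$ and $\exp(v)\in C_y$, then $v=0$. So $A$ is integrable by (F4), and the neighborhood $O$ of Lemma \ref{lem:small} meets $C$ only in the units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:necessary} gives (a) $\Rightarrow$ (b). Each of the three statements therefore implies (O1), and we set $B=A/\kk$. By Lemma \ref{lem:reduction},
\[ \cG_g(A)=\cG(B)/C, \]
where $C$ now denotes the commutator bundle of $\cG(B)$. Let $q$ be the quotient map. A vector bundle splitting $A\simeq B\oplus\kk$ shows that $P(A)\to P(B)$ is a surjective submersion. If $B$ is integrable, the same is then true of the composite $R:P(A)\to\cG(B)$.
\smallskip

(b) $\Rightarrow$ (a). By Lemma \ref{lem:reduction}, $\kk(B)=0$ and $B$ satisfies (O2) and (O3). By Lemma \ref{lem:discrete}, $B$ is integrable and $C$ satisfies (i) of Lemma \ref{lem:quotient}. By Proposition \ref{prop:stable}, it also satisfies (ii). So $\cG_g(A)$ is a Lie groupoid with algebroid $B$, and $q\circ R$ is a submersion.
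\smallskip

\emph{Uniqueness.} Let $\cH'$ be the Lie groupoid just constructed, and let $\cH$ be any smooth structure on $\cG_g(A)$. The charts of $\cH'$ lift to smooth families of $B$-paths, hence of $A$-paths. So the identity $\cH'\to\cH$ is a smooth morphism. By the last statement of Proposition \ref{prop:necessary}, applied to both structures, it induces an isomorphism of Lie algebroids. It is thus a bijective local diffeomorphism.
\smallskip

(a) $\Rightarrow$ (c). We have shown that $\cG_g(A)$ is an abelian integration of $B$ and that the projection from $P(A)$ is a surjective submersion. In particular, the projection is an open quotient map.
\smallskip

(c) $\Rightarrow$ (a). Let $\cH$ be an abelian integration of $B$, and let $N$ be the kernel of the local diffeomorphism $\cG(B)\to\cH$. Then $N$ is an embedded submanifold containing $C$, and $\s|_N$ is a local diffeomorphism. In particular, $O\cap N=M$ for some open set $O\subset\cG(B)$, which gives (i) of Lemma \ref{lem:quotient}. Since $Q=q\circ R$ is open, so is the set
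\[ O\cdot C=R\big(Q^{-1}Q(R^{-1}O)\big). \]
Now $(O\cdot C)\cap N=(O\cap N)\cdot C=C$. Thus $C$ is open in $N$, which gives (ii). Lemma \ref{lem:quotient} shows that $\cG_g(A)$ is smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Proposition \ref{prop:automatic}, (O3) holds. So Theorem \ref{thm:main} gives (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). Lemma \ref{lem:abelian}, applied to $A/\kk$, and Lemma \ref{lem:reduction} give (c) $\Rightarrow$ (b). The criterion for $A$ to have an abelian integration follows from Lemma \ref{lem:abelian} and from (b) $\Rightarrow$ (c).

If $A$ is transitive, $\kk=\Ker p$ is a subbundle. Condition (O2) implies that $\Lambda_x$ is discrete. Conversely, if $\Lambda_x$ is discrete, we take for $W$ the preimage under $\theta$ of a small ball in $V$.
\end{proof}

\subsection{Examples}
Let $\cF$ be a foliation, let $F$ be a vector bundle with a flat connection $\nabla$ along $\cF$, and let $\omega$ be a closed leafwise 2-form with values in $F$. We write $A(F,\omega)$ for the algebroid $T\cF\oplus F$ with bracket
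\[ [(X,\xi),(Y,\eta)]=\big([X,Y],\nabla_X\eta-\nabla_Y\xi-\omega(X,Y)\big). \]
For the obvious splitting, $\Omega=p\circ\omega$. All area forms below have total area 1.

\begin{example}[Extended monodromy does not decide smoothness]\label{ex:transitive}
Recall that the extended monodromy is the group of periods of the $\gg^\ab_L$-valued curvature on the holonomy cover of $\gg_L^\ab$.

Let $L=\T^2\times\T^2$ and let $F$ be a flat line bundle with injective holonomy $\Z^4\to\R_{>0}$. Put $\omega=\pr_1^*\omega_{\T^2}+\sqrt2\,\pr_2^*\omega_{\T^2}$ and consider the transitive algebroid $A=A(\R\oplus F,(\omega,0))$. The holonomy cover is $\R^4$, so the extended monodromy vanishes. But $V_x=\R$ and $\Lambda_x=\Z+\sqrt2\,\Z$, so $\cG_g(A)$ is not smooth.

Now let $L$ be the quotient of $\Ss^2\times\Ss^2$ by the antipodal map on both factors, and let $F$ be the flat line bundle with holonomy $-1$. The form $\omega=\pr_1^*\omega_{\Ss^2}+\sqrt2\,\pr_2^*\omega_{\Ss^2}$ descends to an $F$-valued form on $L$. Both the monodromy and the extended monodromy of $A=A(F,\omega)$ equal $\Z+\sqrt2\,\Z$. In particular, $A$ is not integrable. But $V_x=0$, so $\cG_g(A)$ is smooth.
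\end{example}

The first algebroid of Example \ref{ex:transitive} violates only (O2). The bundle of Lie algebras $[e_1,e_2]=xe_2$ over $\R$, considered in \cite{CoF}, violates only (O1). The remaining examples violate only (O3).

\begin{example}[An abelian integration is not enough]\label{ex:foliation}
Let $\Sigma$ be a closed surface of genus 2, with standard generators $\alpha_1,\beta_1,\alpha_2,\beta_2$. Let $M$ be the flat line bundle over $\Sigma$ with holonomy $-1$ along $\alpha_1$ and $+1$ along the other generators. Take $A=T\cF$, where $\cF$ is the horizontal foliation. Conditions (O1) and (O2) hold trivially, and the holonomy groupoid is an s-proper abelian integration.

Every leaf other than the zero section is a double cover of $\Sigma$, in which the second handle lifts to two disjoint handles. A displacement of $(\alpha_1,\alpha_2)$ is homologous to the difference of the two lifts of $\alpha_2$, which is non-zero. So (ii) of Proposition \ref{prop:regular} fails, and $\cG_g(A)$ is not smooth.

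Next replace $\Sigma$ by $\T^2$, with holonomy $-1$ along one generator. All leaves are now tori, so $\cG_g(T\cF)=\cG(T\cF)$ is smooth. For $A=A(\R,\omega_{\T^2})$, however, the displaced commutator bounds a square of area 1, while the leaves off the zero section have area 2. On those leaves $\int_{S_y}\Omega$ is always an odd integer, so (iii) fails.
\end{example}

\begin{example}[Continuity is not enough]\label{ex:continuous}
Let $Y\to\T^2$ be a flat Hermitian line bundle with injective holonomy $\Z^2\to\mathrm U(1)$, and let $r:Y\to[0,\infty)$ be the norm. Fix $z_0\in\Ss^2$ and put
\[ M=(Y\times\Ss^2)\setminus(\{r=0\}\times\{z_0\}). \]
Foliate $M$ by the products of the horizontal leaves with $\Ss^2$. The leaf $\{r=0\}$ is $\T^2\times\R^2$, and all other leaves are copies of $\R^2\times\Ss^2$.

Choose 2-forms $\beta_r$ on $\Ss^2$, smooth in $r>0$, with integral 1 and support within distance $r$ of $z_0$. Set $\beta_0=0$ and
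\[ \omega=\omega_{\T^2}+(1+r)\beta_r. \]
This leafwise form is closed. It is smooth on $M$, because its second term vanishes near each point of $M$ where $r=0$. For $A=A(\R,\omega)$ we have $\kk=0$ and
\[ \Lambda_y=(1+r(y))\,\Z\qquad\text{for all }y\in M. \]
So (O1) and (O2) hold, and $A$ is integrable.

Let $c$ be the commutator of the two generators of $\pi_1(\T^2)$, suitably ordered. Any chains bounding its displacements satisfy
\[ \int_{S_y}\Omega\in1+(1+r(y))\,\Z. \]
Near $r=0$ the only small value in this set is $-r(y)$, which is not a smooth function of $y$. By Proposition \ref{prop:regular} and Theorem \ref{thm:main}, $\cG_g(A)$ is not smooth.

On the other hand, all leaves have abelian fundamental group, so $C_y=\exp(\Lambda_y)$ by (F1) and \eqref{eq:exp}. Thus $C$ is covered by the continuous sections $y\mapsto\exp(n(1+r(y)))$, $n\in\Z$. By Lemma \ref{lem:discrete} and the proof of Lemma \ref{lem:quotient}, $\cG(A)\to\cG_g(A)$ is a local homeomorphism. Hence $\cG_g(A)$ is locally Euclidean and $P(A)\to\cG_g(A)$ is open. Theorem \ref{thm:main}(c) now shows that $A$ has no abelian integration.
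\end{example}

\subsection{The proper case}
The group $G=\cG(A)_x$ acts linearly on the normal space $\nu_x=T_xM/T_xL$. We write $G_v$ for the stabilizer of $v\in\nu_x$. As usual, s-proper groupoids are assumed Hausdorff.

\begin{theorem}\label{thm:proper}
Suppose that $A$ has an s-proper integration. Then every $\Lambda_x$ is discrete, and $\cG_g(A)$ is smooth if and only if
\[ (G_v,G_v)=(G,G)\qquad\text{for all $x\in M$ and $v\in\nu_x$, where $G=\cG(A)_x$}. \]
\end{theorem}

\begin{proof}
We may take the s-proper integration $\cK$ to be source connected. Then $G$ maps onto the compact group $K=\cK_x$, whose commutator subgroup is closed \cite[Lemma 5.12]{CoF}. By Lemma \ref{lem:central} and (F1), the center of $G/J_x$ has countable index, so $(G,G)/J_x$ is countable. Hence $(K,K)$ is a countable union of cosets of the connected subgroup integrating $\kk_x$, and so its Lie algebra is $\kk_x$. The kernel of the homomorphism $\gg_x\to K/(K,K)$ given by the exponential is therefore a closed subgroup with identity component $\kk_x$. It contains $\widetilde\Lambda_x$ by \eqref{eq:exp}, so $\Lambda_x$ is discrete.

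By Corollary \ref{cor:main}, for every leaf $L$ the groupoid $\cG_g(A_L)$ is smooth, and $\cG(A_L)\to\cG_g(A_L)$ is a submersion. In particular, each $C_y$ is closed in $\cG(A)_y$.

The linearization theorem for s-proper groupoids \cite{CrS,dHF} identifies a saturated neighborhood $U$ of $L$ with an invariant neighborhood of the zero section in the normal bundle, in such a way that $\cK|_U\simeq\cK_L\ltimes U$. Passing to source 1-connected integrations gives
\[ \cG(A)|_U\simeq\cG(A_L)\ltimes U. \]
The isotropy group at $v\in U\cap\nu_x$ is then $G_v$.

Assume that $\cG_g(A)$ is smooth and let $c\in(G,G)$. By Theorem \ref{thm:main} and Proposition \ref{prop:stable}, $c$ lies on a smooth local section of $C$. Restricting this section to the points $tv$, with $t\to0^+$, shows that $c$ is a limit of elements of $(G_{tv},G_{tv})=(G_v,G_v)$. This subgroup is closed in $G_v$, hence in $G$, so it contains $c$.

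Conversely, assume the stated equalities. Then $(G,G)$ acts trivially on $\nu_x$, and $\cG_g(A)|_U=\cG_g(A_L)\ltimes U$ is smooth. Conditions (O1)--(O3) can be checked on a cover of $M$ by saturated open sets, so $\cG_g(A)$ is smooth by Theorem \ref{thm:main}.
\end{proof}

\subsection{The Poisson case}
We use a theorem of Epstein, Millett and Tischler \cite{EMT}, also due to Hector: in any regular foliation of a second countable manifold, the union of the leaves with trivial holonomy is dense.

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The set where $\pi$ has locally constant rank is open, dense and saturated. Let $M_0$ be the union of those leaves in this set that have trivial holonomy. By \cite{EMT}, $M_0$ is dense in $M$.

Along a regular leaf, $\gg_L$ is the conormal bundle, with zero bracket, and its flat connection is dual to the Bott connection. Hence $\kk_x=0$ for $x\in M_0$. By (O1), $\kk=0$ everywhere. Theorem \ref{thm:main} and its proof then show that $T^*M$ is integrable and that $C\subset\cG:=\cG(T^*M)$ satisfies both hypotheses of Lemma \ref{lem:quotient}.

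The source 1-connected groupoid $\cG$ carries a multiplicative symplectic form $\omega$ inducing $\pi$ \cite{MX}. For an open set $U\subset M$, let $\Gamma(U)$ be the group of smooth maps $g:U\to\cG$ with $g(y)\in\cG_y$ for all $y$. By multiplicativity, $g\mapsto g^*\omega$ is a homomorphism $\Gamma(U)\to\Omega^2(U)$. In particular, it vanishes on commutators.

We claim that $c^*\omega=0$ for every smooth local section $c$ of $C$. Let $x\in M_0$ be in the domain of $c$. Every element of $\cG_x$ extends to an element of $\Gamma(U)$ for a small neighborhood $U$ of $x$. Indeed, this holds for $\exp(v)$ because $\Ker\rho$ is a vector bundle near $x$, and it holds for the horizontal lift of a loop because the holonomy is trivial. These elements generate $\cG_x$, by (F1).

Write $c(x)=\prod_i(g_i,h_i)$ and extend all the $g_i,h_i$ in this way. We obtain a section $c'$ of $C$ near $x$ with $c'(x)=c(x)$ and $(c')^*\omega=0$. Near $x$ the section $c^{-1}c'$ takes values in $O\cap C=M$, so $c=c'$ there. Thus $c^*\omega$ vanishes on a dense subset of its domain, and the claim follows.

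By multiplicativity, a transition map \eqref{eq:transition} pulls $\omega$ back to $\omega+\s^*c^*\omega=\omega$. So $\omega$ descends to $\cG_g(T^*M)=\cG/C$. The quotient map is a surjective local diffeomorphism and a groupoid morphism over the identity. The descended form is therefore symplectic and multiplicative, and it induces $\pi$.
\end{proof}

\section{An open question}\label{sec:open}

Theorem \ref{thm:main} characterizes the smoothness of $\cG_g(A)$ in all cases. We have characterized the existence of an abelian integration of $A$ only under (O3), where it is equivalent to $\kk=0$ together with (O2). These two conditions are always necessary, by Lemma \ref{lem:abelian}. When they hold and (O3) fails, an abelian integration may exist (Example \ref{ex:foliation}) or not (Example \ref{ex:continuous}). We do not know a computable invariant that separates these two cases.

\end{document}
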